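# The sample complexity of extraction from generalized Santha–Vazirani sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beigi, Bogdanov, Etesami and Guo showed that a generalized Santha–Vazirani source is non-extractable, extractable with exponentially small error, or extractable with error $n^{-\Theta(1)}$. In the last case their bounds on the exponent are exponentially far apart. We determine the exponent for every source. The optimal error is $\Theta(n^{-1/p})$ with $p=2^{k+1}-2$, where $k$ is an integer computable by Gaussian elimination. For these sources we also determine the number of samples needed to extract $m$ bits with error $\varepsilon$, with the exact leading term and the remainder up to a constant factor. Our results answer all four open questions in their 2017 paper.

## 1. Introduction

A *generalized Santha–Vazirani (GSV) source* consists of a finite set $\mathcal F$ of faces and a nonempty finite set $\mathcal D$ of distributions on $\mathcal F$, called dice. A *strategy* $A$ generates $X=(X_1,\dots,X_n)$ by choosing the die for $X_t$ as a function of $X_1,\dots,X_{t-1}$. Write $P_A(x)$ for the probability of $x$. Randomized strategies are mixtures of these and give the adversary no extra power.

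The *error* of $\mathrm{Ext}:\mathcal F^n\to\{0,1\}^m$ is the maximum, over strategies, of the total variation distance of $\mathrm{Ext}(X)$ from uniform. Let $e(n)$ be the least error for one output bit. Let $N(m,\varepsilon)$ be the least $n$ for which $m$ bits can be extracted with error at most $\varepsilon$.

Throughout, $0<\varepsilon\le 1/2$, $\log$ is to base 2, and $L=\log(1/\varepsilon)$. Positive constants $c,C$ and all implied constants depend only on the source. Claims about running time assume rational dice. All other claims hold for arbitrary dice.

### 1.1 Previous results

Beigi, Etesami and Gohari [1] introduced the model. They obtained $e(n)=O(n^{-1/3})$ under the condition

- **NK⁺:** some $\psi:\mathcal F\to\mathbb R$ has mean zero and positive variance under every die.

They also showed that extraction with vanishing error requires

- **HNK:** for every nonempty $\mathcal D'\subseteq\mathcal D$, some $\psi$ has mean zero under all dice in $\mathcal D'$ and is not identically zero on the union of their supports.

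The best previous results known to me are those of Beigi, Bogdanov, Etesami and Guo [2].

- If HNK holds and NK⁺ fails, then
$$\Omega(\varepsilon^{-2})\le N(1,\varepsilon)\le \varepsilon^{-O(2^{|\mathcal D|})}.$$
- If NK⁺ holds, then $N(m,\varepsilon)=O(m+L)$. The extractor runs in time $\min\{O(nm2^m),n^{O(|\mathcal F|)}\}$.
- Deciding non-extractability is in NP.
- Let $\mu\in[0,\infty]$ be the infimum of those $\delta>0$ for which some $\psi:\mathcal F\to[-1,1]$ satisfies $|\mathbb E_d\psi|<\delta\operatorname{Var}_d\psi$ for all dice $d$. Then $\lim_n e(n)$ lies between $\Omega(\min\{\mu,1\})$ and $O(\sqrt\mu)$, with absolute constants.

Section 4 of the arXiv version of [2] asks four questions.

1. Is the lower bound $\varepsilon^{-2}$ attained?
2. Is the exponential dependence of the exponent on $|\mathcal D|$ necessary?
3. Can the dependence of the running time on $|\mathcal F|$ be improved?
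4. Can the gap between $\mu$ and $\sqrt\mu$ be narrowed?

For a single die, the optimal rate and its second-order term at fixed error are known [3, 4].

### 1.2 New results

Put $\mathcal D_0=\mathcal D$ and define
$$K_i=\{\psi\in\mathbb R^{\mathcal F}:\mathbb E_d\psi=0\text{ for all }d\in\mathcal D_i\},$$
$$\mathcal D_{i+1}=\{d\in\mathcal D_i:\text{ every }\psi\in K_i\text{ vanishes on }\operatorname{supp}d\}.$$
The **depth** $k$ of the source is the largest $i$ with $\mathcal D_i\ne\emptyset$, or $\infty$ if the chain never becomes empty. Section 2 shows that HNK means $k<\infty$ and NK⁺ means $k=0$. For $1\le k<\infty$, set
$$p=2^{k+1}-2.$$

**Theorem 1 (one bit).**

(a) If $1\le k<\infty$, then $e(n)=\Theta(n^{-1/p})$. The upper bound is attained with $O(n)$ arithmetic operations on $O(\log n)$-bit numbers.

(b) The depth, and hence extractability, can be determined in polynomial time from the description of the source.

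(c) A source of finite depth $k$ has at least $2k+1$ dice and $2k+2$ faces. For every $k$, some source attains both bounds.

Thus the polynomial error rates that occur are exactly
$$n^{-1/2},\quad n^{-1/6},\quad n^{-1/14},\quad n^{-1/30},\quad\dots$$
Among extractable sources with at most $r\ge3$ dice, the largest exponent $p$ is exactly $2^{\lceil r/2\rceil}-2$. This answers Questions 1 and 2 affirmatively.

Let $h=\min_d H(d)$ be the least Shannon entropy of a die. Put $\sigma=0$ if every die of entropy $h$ is uniform on its support, and $\sigma=1$ otherwise.

**Theorem 2 (many bits).** Let $k<\infty$. There is $\varepsilon_0>0$ such that the following hold for all $m\ge1$ and $\varepsilon\le\varepsilon_0$.

(a) If $k\ge1$, then
$$\boxed{\,N(m,\varepsilon)=\frac mh+\Theta\Big(\sigma\sqrt{m\log(1/\varepsilon)}+\varepsilon^{-p}\Big).}$$

(b) If $k=0$, then $N(m,\varepsilon)\le m/h+O(\sigma\sqrt{mL}+L)$. If also $\sigma=1$ and $L\le m$, then $N(m,\varepsilon)=m/h+\Theta(\sqrt{mL})$. If $\sigma=0$, then $N(m,\varepsilon)\ge(m-1)/h$.

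(c) When $\sigma=1$, these upper bounds are attained in time $O(n^{c_0})$ for an absolute constant $c_0$. When $\sigma=0$, the same running time is achieved with $O(\log m\cdot\log(m/\varepsilon))$ additional samples.

Part (c) answers Question 3. As an illustration of (a), Example E2 of [2] has dice
$$(\tfrac12,\tfrac12,0,0),\qquad(\tfrac14,\tfrac1{12},\tfrac13,\tfrac13),\qquad(\tfrac1{12},\tfrac14,\tfrac13,\tfrac13).$$
Here $K_0$ is spanned by $(0,0,1,-1)$, and $k=1$, $h=1$, $\sigma=0$. The bounds in [2] for one bit are $\Omega(\varepsilon^{-2})$ and $O(\varepsilon^{-7})$. Theorem 2 gives $N(m,\varepsilon)=m+\Theta(\varepsilon^{-2})$ for every $m$.

The last theorem answers Question 4.

**Theorem 3 (limiting error).** For every source,
$$\frac{\min\{\mu,1\}}{32}\le\lim_{n\to\infty}e(n)\le6\mu.$$

**Methods and credit.** We build on four ideas from [1, 2]: combining kernel functions at several scales, linear duality, slowing a random walk near its boundary, and attacking an extractor by induction on its decision tree. The main additions are:

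- matching upper and lower estimates along the chain $(\mathcal D_i)$;
- a walk whose permitted drift increases with time, which loses only a constant factor;
- a way to lengthen the output without paying $\varepsilon^{-p}$ samples for each bit;
- a lower bound showing that the costs $m/h$ and $\varepsilon^{-p}$ add.

## 2. The structure of a source

Let $\mathcal F_i$ be the union of the supports of the dice in $\mathcal D_i$. Regard dice as vectors in $\mathbb R^{\mathcal F}$. Since $K_i^\perp=\operatorname{span}\mathcal D_i$,
$$\mathbf 1_f\in\operatorname{span}\mathcal D_i\qquad\text{for every }f\in\mathcal F_{i+1}.\tag{1}$$

If the chain stabilizes at a nonempty set, that set violates HNK. Conversely, a set $\mathcal D'$ violating HNK lies in every $\mathcal D_i$, by induction. So HNK is equivalent to $k<\infty$. A point mass violates HNK, so $k<\infty$ implies $h>0$.

Suppose $k<\infty$. A real vector space is not a finite union of proper subspaces. For each $i\le k$ we can therefore fix $u_i\in K_i$, with $\|u_i\|_\infty\le1$, such that
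$$\mathbb E_d u_i^2\ge a^2\qquad\text{for all }d\in\mathcal D_i\setminus\mathcal D_{i+1}.\tag{2}$$
Here $a\in(0,1]$ is a constant. For rational dice, take $u_i$ and $a$ rational. If $k=0$, then $u_0$ establishes NK⁺. Conversely, NK⁺ gives $\mathcal D_1=\emptyset$.

**Proof of Theorem 1(b).** Compute a basis of $K_i$ by Gaussian elimination and read off $\mathcal D_{i+1}$. The chain stabilizes within $|\mathcal D|$ rounds, and each round works on a submatrix of the input. ∎

**Proof of Theorem 1(c).** For $i\le k$, the function $u_i$ vanishes on $\mathcal F_{i+1}$ but not on all of $\mathcal F_i$. Hence $\operatorname{rank}\mathcal D_i<|\mathcal F_i|$, and some die in $\mathcal D_i$ is not supported in $\mathcal F_{i+1}$. Together with (1), this gives
$$|\mathcal F_{i+1}|+1\le\operatorname{rank}\mathcal D_i\le|\mathcal F_i|-1.$$
Since $\mathcal F_{k+1}=\emptyset$, we get $|\mathcal F|\ge2k+2$ and $|\mathcal D|\ge 2k+1$.

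For equality, take faces $x_0,y_0,\dots,x_k,y_k$. Each level $j<k$ has two dice, uniform on $\{x_j,y_j,x_{j+1}\}$ and on $\{x_j,y_j,y_{j+1}\}$ respectively. Level $k$ has one die, uniform on $\{x_k,y_k\}$.

Suppose $\mathcal D_i$ consists of the dice of level at least $i$, and let $\psi\in K_i$. Then $\psi(x_k)+\psi(y_k)=0$. If $j\ge i$ and $\psi(x_{j+1})+\psi(y_{j+1})=0$, the two equations of level $j$ force
$$\psi(x_{j+1})=\psi(y_{j+1})=0,\qquad \psi(x_j)+\psi(y_j)=0.$$
So $\psi$ vanishes on the supports of all dice of level greater than $i$. Also $\mathbf 1_{x_i}-\mathbf 1_{y_i}\in K_i$. Thus $\mathcal D_{i+1}$ consists exactly of the dice of level greater than $i$, and the depth is $k$. ∎

Call $\psi:\mathcal F\to[-1,1]$ a **$(\delta,v)$-witness** if
$$|\mathbb E_d\psi|\le\delta\,\mathbb E_d\psi^2\quad\text{and}\quad\mathbb E_d\psi^2\ge v\qquad\text{for all }d\in\mathcal D.$$
Call the source **$(\delta,\gamma)$-obstructed** if for every $\psi:\mathcal F\to[-1,1]$ there is a die $d$ with
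$$|\mathbb E_d\psi|\ge\delta(\mathbb E_d\psi^2-\gamma).$$

**Lemma 4.** Let $1\le k<\infty$. There are constants $c>0$ and $B\ge1$ such that, for every $\delta\in(0,1]$:

(i) there is a $(\delta,c\delta^p)$-witness;

(ii) the source is $(\delta,(B\delta)^p)$-obstructed.

*Proof.* (i) Put $\eta=a^2\delta/8$, $s_0=1/2$ and $s_{i+1}=\eta s_i^2$. Let $\psi=\sum_{i=0}^k s_iu_i$. Since $s_{i+1}\le s_i/2$, we have $\|\psi\|_\infty\le1$ and
$$\sum_{j>i}s_j\le2\eta s_i^2=\delta(as_i/2)^2\le as_i/2.$$

Let $d\in\mathcal D_i\setminus\mathcal D_{i+1}$. The functions $u_j$ with $j<i$ vanish on $\operatorname{supp}d$, and $\mathbb E_du_i=0$. Hence $|\mathbb E_d\psi|\le\delta(as_i/2)^2$. By (2) and the triangle inequality in $L^2(d)$,
$$\mathbb E_d\psi^2\ge(as_i/2)^2\ge(as_k/2)^2.$$
Finally $s_k=2^{-2^k}\eta^{2^k-1}$, so $(as_k/2)^2=c\delta^p$.

(ii) Write $M_i=\max_{f\in\mathcal F_i}|\psi(f)|$. By (1), there is $B\ge1$, independent of $\psi$, such that
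$$M_{i+1}\le B\max_{d\in\mathcal D_i}|\mathbb E_d\psi|\qquad(i<k).$$
Suppose that $\|\psi\|_\infty\le1$ and $|\mathbb E_d\psi|<\delta(\mathbb E_d\psi^2-(B\delta)^p)$ for every die. Then $M_{i+1}\le B\delta M_i^2$, so $M_k\le(B\delta)^{2^k-1}$. For $d\in\mathcal D_k$ this gives $\mathbb E_d\psi^2\le(B\delta)^p$. Hence $|\mathbb E_d\psi|<0$, a contradiction. ∎

## 3. One bit

### 3.1 The walk

For $y,z\in[-1,1]$ define
$$T_y(z)=z+\frac y2(1-z^2),\qquad\Phi(z)=\sqrt{1-z^2}.$$
The map $T_y$ fixes $\pm1$ and has derivative $1-yz\ge0$. It is therefore a nondecreasing map of $[-1,1]$ to itself. We use the convention $\operatorname{sgn}0=1$.

**Lemma 5.** Let $0=\delta_0\le\delta_1\le\dots\le\delta_n\le\delta_{n+1}=1/12$. For $1\le t\le n$, let $\psi_t$ be a $(\delta_t,v_t)$-witness. Start at $Z_0=z_0\in[-1,1]$ and set
$$Z_t=T_{\psi_t(X_t)}(Z_{t-1}),$$
either exactly (write $\rho=0$) or rounded down to a multiple of $\rho=2^{-b}$ for an integer $b\ge0$. Under every strategy,
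$$|\mathbb E\operatorname{sgn}Z_n-z_0|\le12\sum_{t=0}^n(\delta_{t+1}-\delta_t)\,e^{-(v_1+\dots+v_t)/24}+4n\sqrt\rho.$$

*Proof.* Direct expansion gives
$$\Phi(T_y(z))^2=\Phi(z)^2\,(w^2-y^2/4),\qquad w=1-yz/2\in[\tfrac12,\tfrac32].$$
Using $\sqrt{w^2-x}\le w-x/(2w)$, we obtain
$$\Phi(T_y(z))\le\Phi(z)\,(1-yz/2-y^2/12).$$

Let $\psi$ be a $(\delta,v)$-witness with $\delta\le1/12$. Fix a die $d$ and put $q=\mathbb E_d\psi^2$. Then
$$\mathbb E_d\Phi(T_\psi(z))\le(1-q/24)\,\Phi(z).\tag{3}$$
Consequently the drift is bounded by the decrease of $\Phi$:
$$|\mathbb E_dT_\psi(z)-z|\le\tfrac12\delta q\,\Phi(z)\le12\delta\big(\Phi(z)-\mathbb E_d\Phi(T_\psi(z))\big).\tag{4}$$

Rounding changes the position by at most $\rho$ and changes $\Phi$ by at most $\kappa=\sqrt{2\rho}$. Put $\phi_t=\mathbb E\Phi(Z_t)$. Applying (3) and (4) conditionally on the past gives
$$\phi_t\le e^{-(v_1+\dots+v_t)/24}+t\kappa,\tag{5}$$
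$$|\mathbb EZ_t-\mathbb EZ_{t-1}|\le12\delta_t(\phi_{t-1}-\phi_t)+\kappa+\rho.$$
Also $|\operatorname{sgn}z-z|=1-|z|\le\Phi(z)$. Therefore
$$\begin{aligned}
|\mathbb E\operatorname{sgn}Z_n-z_0|
&\le\phi_n+12\sum_{t=1}^n\delta_t(\phi_{t-1}-\phi_t)+n(\kappa+\rho)\\
&=12\sum_{t=0}^n(\delta_{t+1}-\delta_t)\phi_t+n(\kappa+\rho).
\end{aligned}$$
The weights $12(\delta_{t+1}-\delta_t)$ are nonnegative and sum to one. Substitute (5) and use $2\kappa+\rho\le4\sqrt\rho$. ∎

**Upper bound in Theorem 1(a).** Fix an integer $J\ge1$, start at $0$, and run phases $j=0,\dots,J-1$. Phase $j$ uses the witness from Lemma 4(i) with
$$\delta^{(j)}=2^{j-J}/12,\qquad v^{(j)}=c\,(\delta^{(j)})^p,$$
for $\lceil48/v^{(j)}\rceil$ steps. The total number of steps is $n=O(2^{pJ})$.

After $j$ phases, the exponential in Lemma 5 is at most $e^{-2j}\le4^{-j}$. Choose $\rho=2^{-O(J)}$ with $4n\sqrt\rho\le2^{-J-1}$. Then
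$$|\mathbb E\operatorname{sgn}Z_n|\le2^{-J}+\sum_{j=1}^J2^{j-1-J}4^{-j}+2^{-J-1}\le2\cdot2^{-J}.$$
So the sign of $Z_n$ has error at most $2^{-J}$. Each step takes a constant number of operations on $O(J)$-bit numbers. Taking $J$ as large as the available samples allow proves the bound. ∎

### 3.2 The attack

For $g:\mathcal F^n\to\{0,1\}$, let $\underline g$ and $\overline g$ be the minimum and maximum of $\mathbb E g(X)$ over strategies. A version of the next lemma, with variances in place of second moments, is stated in [2] with its proof omitted.

**Lemma 6.** If the source is $(\delta,\gamma)$-obstructed, with $\delta>0$, then
$$\overline g-\underline g\ge\frac{\delta}{1+\delta}\big(\underline g(1-\underline g)-\gamma n\big).$$

*Proof.* Put $\lambda=\delta/(1+\delta)$ and $Q(x)=x+\lambda x(1-x)$. We show $\overline g\ge Q(\underline g)-\lambda\gamma n$ by induction. For $n=0$, $g$ is the constant $0$ or $1$, and equality holds.

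For $n\ge1$, let $g_f=g(f,\cdot)$ and $\psi(f)=\underline{g_f}-\underline g$. Since $\underline g=\min_d\sum_f d(f)\underline{g_f}$, we have $\mathbb E_d\psi\ge0$ for every die. The obstruction therefore provides a die with $\mathbb E_d\psi\ge\delta(\mathbb E_d\psi^2-\gamma)$. Playing this die first and using the induction hypothesis gives
$$\begin{aligned}
\overline g&\ge\mathbb E_dQ(\underline g+\psi)-\lambda\gamma(n-1)\\
&=Q(\underline g)+Q'(\underline g)\,\mathbb E_d\psi-\lambda\mathbb E_d\psi^2-\lambda\gamma(n-1).
\end{aligned}$$
Now $Q'(\underline g)\,\mathbb E_d\psi\ge(1-\lambda)\mathbb E_d\psi\ge\lambda(\mathbb E_d\psi^2-\gamma)$, which completes the induction. ∎

**Corollary 7.** Let $1\le k<\infty$ and $t\ge1$. If $g:\mathcal F^t\to\{0,1\}$ has mean in $[1/4,3/4]$ under some strategy, then $\overline g-\underline g\ge ct^{-1/p}$.

*Proof.* If $\underline g<1/8$, the gap is at least $1/8$. Otherwise $\underline g\in[1/8,3/4]$, so $\underline g(1-\underline g)\ge7/64$. Apply Lemmas 4(ii) and 6 with $\delta=(16t)^{-1/p}/B$. Then $\gamma t=1/16$, and the gap is at least $3\delta/128$. ∎

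A one-bit extractor $g$ with error $\varepsilon$ has $\overline g-\underline g\le2\varepsilon$. If $\varepsilon\le1/4$, Corollary 7 applies to it. Hence $e(n)=\Omega(n^{-1/p})$, which completes the proof of Theorem 1. ∎

**Proof of Theorem 3.** The upper bound is trivial if $\mu\ge1/12$. Otherwise take $\mu<\delta\le1/12$. The function in the definition of $\mu$ is a $(\delta,v)$-witness for some $v>0$. Using it at every step in Lemma 5 gives $2e(n)\le12\delta+e^{-vn/24}$. Let $n\to\infty$ and then $\delta\downarrow\mu$.

For the lower bound, take $0<\delta<\min\{\mu,1\}$. For every $\psi:\mathcal F\to[-1,1]$, some die satisfies
$$|\mathbb E_d\psi|\ge\delta\operatorname{Var}_d\psi\ge\delta\,\mathbb E_d\psi^2-|\mathbb E_d\psi|.$$
So the source is $(\delta/2,0)$-obstructed. For an extractor with error $\varepsilon\le1/4$, Lemma 6 gives $2\varepsilon\ge(\delta/3)(3/16)$. Thus every extractor has error at least $\delta/32$. ∎

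## 4. Many bits: upper bounds

In this section $k<\infty$. Put $R(\varepsilon)=L$ if $k=0$, and $R(\varepsilon)=\varepsilon^{-p}$ otherwise. In both cases $L=O(R(\varepsilon))$. It suffices to achieve error $O(\varepsilon)$, since dividing $\varepsilon$ by a constant affects only implied constants.

We use the standard backward composition for block sources [5, 6].

**Composition rule.** Let $W$ be a function of an initial block of samples. Let $Y$ be the output of an extractor with error $\eta$ on the samples that follow. Then $(W,Y)$ is within distance $\eta$ of $(W,U)$, where $U$ is uniform and independent of $W$.

This holds because, conditioned on any initial block, the remaining samples follow a valid strategy. So later samples can supply a seed for earlier ones.

### 4.1 A linear number of samples

**Lemma 8.** One can extract $m$ bits with error $O(\varepsilon)$ from $O(m+R(\varepsilon))$ samples, in polynomial time with an absolute exponent.

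*Proof for $k=0$.* Run the walk of Lemma 5 with the $(0,a^2)$-witness $u_0$ from each of the points
$$z^{(i)}=-1+2i/2^m,\qquad 0\le i\le2^m,$$
using the same samples for all of them. The updates and the rounding are monotone, so the final positions are nondecreasing in $i$. The first is $-1$ and the last is $1$. Output the least $I\in\{1,\dots,2^m\}$ whose final position is nonnegative. (This is related to Horstein's probabilistic bisection [7].)

The event $I\le i$ says that the walk from $z^{(i)}$ ends at a nonnegative point. By Lemma 5,
$$|\Pr[I\le i]-i/2^m|\le\eta/2,\qquad\eta=e^{-a^2n/24}+4n\sqrt\rho.$$
The error is therefore at most $2^m\eta$. This is at most $\varepsilon$ for suitable $n=\Theta(m+L)$ and $\rho=2^{-O(n)}$. Binary search finds $I$ by simulating only $m$ walks.

*Proof for $k\ge1$.* For a random variable $W$ on a set of size $M$, write
$$\operatorname{cp}(W)=\sum_w\Pr[W=w]^2,\qquad\chi^2(W)=M\operatorname{cp}(W)-1.$$
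By Cauchy–Schwarz, $W$ is within $\frac12\sqrt{\chi^2(W)}$ of uniform.

Start with one bit of error $\varepsilon$ from Theorem 1. We double the output length from $\ell$ to $2\ell$ for $\ell=1,2,4,\dots$, stop once it is at least $m$, and truncate.

To double, let $Y\in\mathbb F_{2^\ell}$ be the current output and put $\beta=\min\{1/4,\ell\varepsilon\}$. Place $2\ell$ new blocks *before* the samples used for $Y$. From each block extract one bit with error $\beta/2$. Regard these bits as $W=(W',W'')\in\mathbb F_{2^\ell}^2$, and output
$$(Y,\;W'+YW'').$$

Each bit of $W$ has error at most $\beta/2$ conditionally on the preceding bits. Hence $\operatorname{cp}(W)\le((1+\beta^2)/2)^{2\ell}$, and
$$\chi^2(W)\le(1+\beta^2)^{2\ell}-1\le2\ell\beta^2(17/16)^{2\ell}.$$

Let $U$ be uniform and independent of $W$, and put $O=(U,W'+UW'')$. Two distinct values of $W$ never collide under this map if their second coordinates agree. Otherwise they collide for exactly one value of $U$. Therefore
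$$1+\chi^2(O)=2^\ell\operatorname{cp}(W)+1-\operatorname{cp}(W'')\le1+2^{-\ell}\chi^2(W),$$
where we used $\operatorname{cp}(W'')\ge2^{-\ell}$.

Since $(17/16)^2/2<(4/5)^2$, the composition rule shows that this doubling adds at most $\varepsilon\ell^{3/2}(4/5)^\ell$ to the error. These terms sum to $O(\varepsilon)$.

The doubling uses $O(\ell\beta^{-p})=O(\ell+\ell^{1-p}\varepsilon^{-p})$ samples. Since $p\ge2$, the sum over powers of two $\ell<m$ is $O(m+\varepsilon^{-p})$. The field $\mathbb F_{2^\ell}$ can be constructed deterministically in time polynomial in $\ell$ [8]. ∎

### 4.2 The entropy of a block

**Lemma 9.** For all $r,s\ge1$ there is an integer
$$t=t(r,s)\le r/h+C(\sigma\sqrt{rs}+s)$$
such that every strategy $A$ on $t$ samples satisfies $\Pr[P_A(X)>2^{-r-2s}]\le2^{-s}$.

*Proof.* Define
$$\Lambda_d(\theta)=\log\sum_{f\in\operatorname{supp}d}d(f)\,(2^hd(f))^\theta.$$
Then $\Lambda_d(0)=0$ and $\Lambda_d'(0)=h-H(d)\le0$.

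There is $\theta_0>0$ such that $\Lambda_d(\theta)\le C\sigma\theta^2$ for all dice and all $\theta\in[0,\theta_0]$. For $\sigma=1$ this is Taylor's theorem. For $\sigma=0$, the dice of entropy $h$ have $\Lambda_d\equiv0$, and all others have $\Lambda_d'(0)<0$.

Conditioning one step at a time gives $\mathbb E(2^{ht}P_A(X))^\theta\le2^{C\sigma\theta^2t}$. By Markov's inequality,
$$\Pr\big[\log P_A(X)>-ht+C\sigma\theta t+s/\theta\big]\le2^{-s}.$$
Take $\theta=\theta_0$ if $\sigma=0$, and $\theta=\min\{\theta_0,\sqrt{s/t}\}$ otherwise. It then suffices that
$$ht\ge r+C_1(\sigma\sqrt{ts}+s)$$
for a suitable constant $C_1$. For $t=r/h+x$ with $x\ge0$,
$$C_1\sqrt{ts}\le C_1\sqrt{rs/h}+hx/2+C_1^2s/(2h).$$
So $t=\lceil r/h+C_2(\sigma\sqrt{rs}+s)\rceil$ works for a large enough constant $C_2$. ∎

### 4.3 A seed whose length does not depend on $n$

General seeded extractors need seeds that grow with the input length. That would add an unwanted term when $\sigma=0$. The tree structure of a GSV source lets us avoid it.

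**Lemma 10.** Suppose every strategy on $n$ samples satisfies $\Pr[P_A(X)>2^{-m}]\le\varepsilon$. Then there is a function
$$G:\mathcal F^n\times\{0,1\}^{\lceil2L\rceil}\to\{0,1\}^m$$
such that, for an independent uniform $U$, $G(X,U)$ is within $O(\varepsilon)$ of uniform under every strategy.

*Proof.* Choose $G$ uniformly at random. Fix a test $S\subseteq\{0,1\}^m$ and put
$$g(x)=\Pr_U[G(x,U)\in S]-|S|/2^m.$$
The variables $g(x)$ are independent and identically distributed. Each is a centered average of at least $\varepsilon^{-2}$ independent indicators.

Let $V_0$ have the law of $g(x)$. Define
$$V_j=\max_d\sum_fd(f)V_{j-1}^{(f)},$$
where the $V_{j-1}^{(f)}$ are independent copies of $V_{j-1}$. By backward induction, $V_n$ has the law of $\max_A\mathbb E_Ag(X)$.

For $\theta>0$ put $w_j(\theta)=\theta^{-1}\ln\mathbb Ee^{\theta V_j}$. This is nondecreasing in $\theta$, by Jensen's inequality. Hoeffding's lemma and $V_0\le1$ give $w_0(\theta)\le\min\{1,\varepsilon^2\theta\}$. Bounding a maximum of exponentials by their sum and using independence gives
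$$w_j(\theta)\le\frac{\ln|\mathcal D|}{\theta}+\max_d\sum_{f\in\operatorname{supp}d}d(f)\,w_{j-1}(\theta d(f)).\tag{6}$$

Let $\omega=\max_{d,f}d(f)$, which is less than $1$ because $h>0$. We claim that for all $\theta\ge0$,
$$w_j\Big(\theta+\frac{\omega^{-j}}\varepsilon\Big)\le\varepsilon\ln|\mathcal D|\sum_{i=1}^j\omega^i+\max_A\mathbb E_A\min\{1,\ \varepsilon^2\theta P_A(X)+\varepsilon\},\tag{7}$$
where $A$ ranges over strategies on $j$ samples.

For $j=0$ this is the bound on $w_0$. For the inductive step, apply (6) at $\theta+\omega^{-j}/\varepsilon$. Its first term is at most $\varepsilon\omega^j\ln|\mathcal D|$. The argument of $w_{j-1}$ is at most $\theta d(f)+\omega^{-(j-1)}/\varepsilon$, so the induction hypothesis applies with $\theta d(f)$ in place of $\theta$. Finally, a first die $d$ together with a continuation $A_f$ for each face is a strategy $A$ with $P_A(f,x)=d(f)P_{A_f}(x)$. This proves (7).

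Take $j=n$, $\theta=2^m/\varepsilon$ and $\theta'=\theta+\omega^{-n}/\varepsilon$. By hypothesis, the last term of (7) is at most $3\varepsilon$. So $w_n(\theta')\le C\varepsilon$, and Markov's inequality gives
$$\Pr[V_n>(C+1)\varepsilon]\le e^{-\theta'\varepsilon}\le e^{-2^m}.$$
There are only $2^{2^m}$ tests. Hence some $G$ has advantage at most $(C+1)\varepsilon$ for all tests and all strategies. ∎

**Upper bounds in Theorem 2(a) and (b).** Read $t(m,L)$ samples as in Lemma 9. From the next $O(R(\varepsilon))$ samples, extract a seed of $\lceil2L\rceil$ bits by Lemma 8. Apply the function from Lemma 10. By the composition rule the error is $O(\varepsilon)$. The number of samples is at most
$$m/h+O\big(\sigma\sqrt{mL}+R(\varepsilon)\big).\qquad∎$$

### 4.4 The efficient extractor

We use the leftover hash lemma [9] in the following form. Let $W,U\in\mathbb F_{2^\ell}$ be independent, with $U$ uniform, and let $r\le\ell$. Write $[UW]_r$ for the first $r$ bits of the product. Then $(U,[UW]_r)$ is within $\frac12\sqrt{2^r\operatorname{cp}(W)}$ of uniform.

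Suppose the values of $W$ with probability above $2^{-r-2s}$ have total mass at most $2^{-s}$. Let $w$ be the mass of the other values. Conditioned on those values, $W$ has collision probability at most $2^{-r-2s}/w$. The distance of $(U,[UW]_r)$ from uniform is therefore at most
$$2^{-s}+\tfrac w2\sqrt{2^{-2s}/w}\le2\cdot2^{-s}.\tag{8}$$

**Proof of Theorem 2(c).** Choose $C_3$ such that a block of $t(r,s)$ samples can be encoded, symbol by symbol, in at most $C_3(r+s)$ bits. Fix a positive rational $\alpha\le\min\{1/4,1/(6C_3)\}$.

Put $m_0=m$ and $L_j=\lceil L\rceil+j$. As long as $L_j\le\alpha m_j$, define
$$r_j=\lceil\alpha m_j\rceil,\qquad m_{j+1}=m_j-r_j.$$
Let $J$ be the first index with $L_J>\alpha m_J$. Since $m_j\le(1-\alpha)^jm$, we have $J=O(\log m)$. Also $m_J=O(L+J)$.

For $j<J$ we have $L_j\le r_j\le2\alpha m_j\le m_j/2\le m_{j+1}$. So a block of $t(r_j,L_j)$ samples fits in $3C_3\alpha m_j\le m_{j+1}$ bits. Encode such a block injectively as $W_j\in\mathbb F_{2^{m_{j+1}}}$.

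Read the blocks $W_0,\dots,W_{J-1}$ in this order. From the samples that follow, extract a string $Y_J$ of $m_J$ bits by Lemma 8. Then compute
$$Y_j=\big(Y_{j+1},\,[Y_{j+1}W_j]_{r_j}\big),\qquad j=J-1,\dots,0.$$
The output $Y_0$ has $m$ bits. By Lemma 9, (8) and the composition rule, its error is at most $O(\varepsilon)+2\sum_j2^{-L_j}=O(\varepsilon)$. The running time is polynomial with an absolute exponent.

The number of samples is at most
$$\frac mh+O\Big(R(\varepsilon)+\sum_{j<J}\big(\sigma\sqrt{r_jL_j}+L_j\big)\Big),$$
where the $O(J)$ part of the cost of $Y_J$ is absorbed into the sum. Since $L_j\le r_j$,
$$\sum_{j<J}L_j\le\sum_{j<J}\sqrt{r_jL_j}\le\sqrt{mL}\sum_{j\ge0}\sqrt{(j+2)(1-\alpha)^j}=O(\sqrt{mL}).$$
This settles $\sigma=1$. For $\sigma=0$, use $\sum_{j<J}L_j=O(\log m\cdot\log(m/\varepsilon))$. ∎

## 5. Many bits: lower bounds

Fix a die $d_*$ of entropy $h$, chosen non-uniform on its support if $\sigma=1$. Let $P$ denote probabilities under independent rolls of $d_*$. The variable $I_n=-\log P(X_1,\dots,X_n)$ is a sum of independent, identically distributed terms with mean $h$ and variance $V$. We have $V>0$ exactly when $\sigma=1$.

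An output within $1/2$ of uniform takes at least $2^{m-1}$ values. Hence
$$N(m,\varepsilon)\ge\frac{m-1}{\log|\operatorname{supp}d_*|}.\tag{9}$$
For $\sigma=0$ this is the bound $(m-1)/h$ in Theorem 2(b).

The next lemma is a standard information-spectrum argument (compare [3, 4]).

**Lemma 11.** If $\sigma=1$, $\varepsilon$ is small enough and $L\le m$, then $N(m,\varepsilon)\ge m/h+c\sqrt{mL}$.

*Proof.* Consider an extractor on $n$ samples with error at most $\varepsilon$. The function $u\mapsto(u-2^{-m})_+$ is superadditive on $[0,\infty)$, so
$$\varepsilon\ge\sum_x(P(x)-2^{-m})_+\ge\tfrac12\Pr[I_n\le m-1].\tag{10}$$

By the central limit theorem, there are $q\in(0,1)$ and an integer $b_0\ge1$ such that $\Pr[I_b\le hb-\sqrt b]\ge q$ for all $b\ge b_0$. By (9), $n=\Omega(m)$, and so $n=\Omega(L)$. Put $j=\lfloor c_1L\rfloor$, where $c_1>0$ is small enough that $n\ge b_0j$ and $q^j\ge\sqrt\varepsilon$. For small $\varepsilon$ we have $j\ge c_1L/2$.

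Split the samples into $j$ blocks, each of length at least $\lfloor n/j\rfloor\ge\max\{b_0,n/(2j)\}$. By independence,
$$\Pr\big[I_n\le hn-\sqrt{nj/2}\big]\ge q^j>2\varepsilon.$$
Comparing with (10) gives $hn>m-1+\sqrt{nj/2}$. The square root is $\Omega(\sqrt{mL})$, and it absorbs the $-1$ when $\varepsilon$ is small. ∎

We now show that the cost $\varepsilon^{-p}$ comes on top of the entropy cost. The adversary rolls $d_*$ for almost $m/h$ steps. The output is then still undetermined, and the adversary attacks the remaining samples.

**Lemma 12.** If $1\le k<\infty$ and $\varepsilon$ is small enough, then for all $m\ge1$,
$$N(m,\varepsilon)\ge m/h-C(\sigma\sqrt m+1)+c\,\varepsilon^{-p}.$$

*Proof.* For $m<7$ this follows from Theorem 1(a). Assume $m\ge7$ and $\varepsilon\le0.01$. Put
$$n_1=\max\Big\{0,\Big\lfloor\frac{m-7-10\sqrt{Vm/h}}h\Big\rfloor\Big\},\qquad
\mathcal G=\{x\in\mathcal F^{n_1}:P(x)\ge2^{7-m}\}.$$
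Then $|\mathcal G|\le2^m/128$ and $P(\mathcal G)\ge0.99$. The second bound is immediate if $n_1=0$ or $V=0$, and follows from Chebyshev's inequality otherwise.

Let $\mathrm{Ext}$ use $n$ samples and have error at most $\varepsilon$. Put $t=\max\{1,n-n_1\}$. Adding ignored samples if necessary, write the input as $(X,X')\in\mathcal F^{n_1}\times\mathcal F^t$. For now, roll $d_*$ throughout.

For each prefix $x$, let $z(x)$ be a most likely value of $\mathrm{Ext}(x,X')$, and let $\pi(x)$ be its probability. The set $\{z(x):x\in\mathcal G\}$ has uniform measure at most $1/128$. The output lies in it with probability at least $\mathbb E[\pi(X)\mathbf 1_{X\in\mathcal G}]$. Therefore
$$\mathbb E\pi(X)\le1/128+\varepsilon+0.01\le0.03.$$

For $S\subseteq\{0,1\}^m$ put $\nu_S(x)=\Pr[\mathrm{Ext}(x,X')\in S]$. If $S$ is a uniformly random subset, then
$$\mathbb E_S\big(\nu_S(x)-\tfrac12\big)^2=\tfrac14\operatorname{cp}(\mathrm{Ext}(x,X'))\le\pi(x)/4.$$
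So some fixed $S$ has $\mathbb E_X(\nu_S(X)-\frac12)^2\le0.0075$. By Markov's inequality, $\nu_S(X)\in[1/4,3/4]$ with probability at least $1/2$.

Consider two strategies that roll $d_*$ for the first $n_1$ steps. Given the prefix $x$, one then maximizes the probability of $\mathrm{Ext}\in S$, and the other minimizes it. Whenever $\nu_S(x)\in[1/4,3/4]$, Corollary 7 shows that the two conditional probabilities differ by at least $ct^{-1/p}$. For all other prefixes the difference is nonnegative.

Both overall probabilities are within $\varepsilon$ of $|S|/2^m$. Hence $2\varepsilon\ge\frac12ct^{-1/p}$, that is, $t\ge(c/(4\varepsilon))^p$. For small $\varepsilon$ this exceeds $1$, so $n=n_1+t$ and the lemma follows. ∎

**Completion of the proof of Theorem 2.** Part (b) follows from Section 4, (9) and Lemma 11, since $L\le\sqrt{mL}$ when $L\le m$.

For the lower bound in (a), write $\Delta=N(m,\varepsilon)-m/h$.

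- Suppose $\sigma=0$ or $m<L$. Then $\sigma\sqrt m+1$ and $\sigma\sqrt{mL}$ are both $O(L)=o(\varepsilon^{-p})$. Lemma 12 gives the claim for small $\varepsilon$.
- Suppose $\sigma=1$ and $m\ge L$. Lemma 11 gives $\sqrt{mL}=O(\Delta)$. Lemma 12 then gives $c\varepsilon^{-p}\le\Delta+2C\sqrt m=O(\Delta)$.

In both cases $\Delta=\Omega(\sigma\sqrt{mL}+\varepsilon^{-p})$. ∎
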